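\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbf B}
\newcommand{\D}{\mathsf D}
\newcommand{\ee}{\mathsf e}
\newcommand{\nn}{\mathsf n}
\newcommand{\bb}{\mathsf b}
\newcommand{\gs}{\mathsf g}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{The quadratic threshold for superharmonicity of positive singular solutions to the critical polyharmonic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $u>0$ solve $(-\Delta)^mu=u^{\frac{n+2m}{n-2m}}$ in a punctured ball, with a nonremovable singularity. For all $m\ge2$ and $n>2m$, we prove that the bound $u\ge c|x|^2$ forces local super-polyharmonicity and that no higher power does. When superharmonicity fails, $u$ has a degenerate quadratic blow-up. We estimate the rate of convergence when its kernel has dimension at most $n-2m+1$. In every order and dimension we construct a solution with one-dimensional kernel that attains this rate. Its minimum on $|x|=r$ is $r^{2+o(1)}$, and is comparable to $r^2(\log\frac1r)^{-2/(n-2m-1)}$ if $n\ge2m+2$. Its bubbles lie on a slowly narrowing ladder.
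\end{abstract}

\section{Introduction and main results}
Positive solutions of the Yamabe equation are automatically superharmonic, and the description of their isolated singularities by Caffarelli, Gidas and Spruck \cite{CGS} uses this fact. Let $m\ge2$ and $n>2m$ be integers, put
\[
s=n-2m,\qquad p=\frac{n+2m}{n-2m},
\]
and consider
\begin{equation}\label{eq}
(-\Delta)^mu=u^p\quad\text{in }\B_1\setminus\{0\},\qquad 0<u\in C^{2m}(\B_1\setminus\{0\}).
\end{equation}
Here the corresponding property is local super-polyharmonicity:
\begin{equation}\label{sp}
(-\Delta)^ju>0\quad\text{near }0,\qquad j=1,\dots,m-1.
\end{equation}
Under these sign conditions, Jin and Xiong \cite{JX} showed that a solution with a nonremovable singularity is comparable to $|x|^{-s/2}$ and asymptotically radial.

Huang, Li and Pu \cite{HLP} proved that \eqref{sp} holds at a nonremovable singularity if $\liminf_{x\to0}u>0$. They, and independently Wei, Yang and Yang \cite{WYY}, also showed that \eqref{sp} can fail when $m=2$. Both counterexamples have bubbles on a self-similar family of planar polygons. Those of \cite{WYY} satisfy $\min_{|x|=r}u\asymp r^\beta$, where $\beta>2$ can be taken close to $2$ if $n\ge6$, while $3<\beta<4$ if $n=5$.

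This leaves open how fast a lower bound may vanish and still imply \eqref{sp}. Our first result shows that quadratic vanishing is allowed, even along a single sequence of spheres.

\begin{theorem}\label{T1}
Let $u$ solve \eqref{eq} with a nonremovable singularity. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] $(-\Delta)^ju(x)\to+\infty$ as $x\to0$, for $j=0,\dots,m-1$.
\item[(ii)] There is a quadratic form $Q_u\ge0$ with $\ker Q_u\neq\{0\}$ such that $r^{-2}u(r\,\cdot)\to Q_u$ in $L^1(\mathbb S^{n-1})$ and in $C^{2m-1}_{\rm loc}(\R^n\setminus\ker Q_u)$. Moreover $\min_{|x|=r}u=o(r^2)$, and $-\Delta u$ takes negative values arbitrarily near $0$.
\end{enumerate}
In particular, \eqref{sp} holds if and only if $\limsup_{r\to0}r^{-2}\min_{|x|=r}u>0$.
\end{theorem}

The $o(r^2)$ can be quantified when the kernel is not too large.

\begin{theorem}\label{T2}
In case (ii), suppose that $d=\dim\ker Q_u\le s+1$. There are $c,C>0$, depending on $u$, such that with
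\[
\omega(r)=\begin{cases}(\log\frac1r)^{-\frac2{s-d}},&d<s,\\ \exp\bigl(-c\sqrt{\log(1/r)}\bigr),&d=s,\\ r^c,&d=s+1,\end{cases}
\]
one has $\|r^{-2}u(r\,\cdot)-Q_u\|_{L^1(\mathbb S^{n-1})}\le C\omega(r)$ for small $r$, and
$\displaystyle\liminf_{x\to0}\frac{u(x)}{|x|^2\omega(|x|)}<\infty$.
\end{theorem}

The slowest of these rates is the one for $d=1$. It is attained in every order and dimension.

\begin{theorem}\label{T3}
For all $m\ge2$ and $n>2m$, equation \eqref{eq} has a smooth solution with a nonremovable singularity which satisfies (ii) with $\dim\ker Q_u=1$ and $-\infty<\lim_{t\to0}(-\Delta u)(te_n)<0$. For small $r$,
\begin{align*}
C^{-1}(\log\tfrac1r)^{-\frac2{s-1}}&\le r^{-2}\min_{|x|=r}u\le C(\log\tfrac1r)^{-\frac2{s-1}}&&\text{if }n\ge2m+2,\\
e^{-C\sqrt{\log(1/r)}}&\le r^{-2}\min_{|x|=r}u\le e^{-C^{-1}\sqrt{\log(1/r)}}&&\text{if }n=2m+1.
\end{align*}
\end{theorem}

\begin{corollary}
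For all $m\ge2$ and $n>2m$, a bound $u\ge c|x|^\beta$ near $0$, with $c>0$, implies \eqref{sp} at every nonremovable singularity if and only if $\beta\le2$.
\end{corollary}

For $m=2$ and $n\ge6$, the ``only if'' part also follows from \cite{WYY}. Theorem~\ref{T3} covers $n=2m+1$ as well, and it gives a single solution lying above every power $|x|^{2+\delta}$ near $0$. We do not know whether the $o(r^2)$ in Theorem~\ref{T1} can be arbitrarily slow. By Theorem~\ref{T2}, this could happen only if $\dim\ker Q_u\ge s+2$.

Theorem~\ref{T1} combines the dichotomy of \cite{HLP} with the Harnack inequality of \cite{JX}. Theorem~\ref{T2} is analogous to the logarithmic rates at singular points of the obstacle problem \cite{CSV}, but its proof is a direct averaging argument.

For Theorem~\ref{T3} we borrow the general scheme of \cite{HLP,WYY}: subtract second-order Taylor polynomials, balance the value and gradient of the background at each bubble, use exterior sources, and remove multipliers by Pohozaev identities. The geometry is new and is not self-similar. The bubbles come in pairs along a line, and their relative spacing tends to zero. We prove nondegeneracy of the limiting periodic ladder by reflection positivity, a method from statistical mechanics \cite{FILS}.

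Section~\ref{S2} proves Theorems~\ref{T1} and~\ref{T2}. Section~\ref{S3} treats the ladder of point masses, Section~\ref{S4} replaces the masses by bubbles, and Section~\ref{S5} proves Theorem~\ref{T3}. The appendix contains the computations for the periodic ladder.

\section{Lower bounds and super-polyharmonicity}\label{S2}
Let $K(x)=|x|^{-s}$, and let $J_2$ denote the second-order Taylor polynomial at $0$. From now on we multiply $u$ by a fixed constant, so that the equation says that $u-K*u^p$ is locally polyharmonic.

Let the singularity be nonremovable and put $f=u^p\mathbf 1_{\B_{1/2}}$. We use three facts from \cite[Lemma 2.1, Proposition 2.2]{HLP}.
\begin{itemize}
\item $f\in L^1$, and $u-K*f$ is polyharmonic in the whole ball $\B_{1/2}$.
\item If (i) fails, then $\liminf_{x\to0}u=0$ and the mean of $u$ on $\partial\B_r$ is $O(r^2)$.
\item If $\int|y|^{-s-2}f\,dy=\infty$, then $-\Delta u\to+\infty$ at $0$.
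\end{itemize}
Assume in this section that (i) fails. A positive superharmonic function in a punctured ball has a positive lower limit. Hence $-\Delta u$ is negative at points arbitrarily near $0$, and $d\nu=|y|^{-s-2}f\,dy$ is a finite measure. Set
\[
A(r)=r+\int\frac r{r+|y|}\,d\nu,\qquad a(r)=rA'(r)=r+\int\frac{r|y|}{(r+|y|)^2}\,d\nu ,
\]
so that $a(r)\le A(r)\to0$. Put $q_y(x)=\frac s2\bigl((s+2)(x\cdot y)^2|y|^{-2}-|x|^2\bigr)$.

\begin{lemma}
There is a quadratic form $Q_u\ge0$ such that, for small $r$ and $r/2\le|x|\le2r$,
\begin{equation}\label{exp}
u(x)=Q_u(x)-\int\frac{r\,q_y(x)}{r+|y|}\,d\nu(y)+\int_{r/4<|y|<4r}K(x-y)f(y)\,dy+O(r^2a(r)).
\end{equation}
Consequently $\|r^{-2}u(r\,\cdot)-Q_u\|_{L^1(\mathbb S^{n-1})}\le CA(r)$.
\end{lemma}
\begin{proof}
We have $J_2[K(\cdot-y)](x)=|y|^{-s}+|y|^{-s-2}(s\,x\cdot y+q_y(x))$. Considering separately $|y|\le r/4$, $|y|\ge4r$ and the range in between gives
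\[
(I-J_2)[K(\cdot-y)](x)=K(x-y)\mathbf 1_{\{r/4<|y|<4r\}}+|y|^{-s-2}\Bigl[-\frac{r\,q_y(x)}{r+|y|}+O\Bigl(\frac{r^3|y|}{(r+|y|)^2}\Bigr)\Bigr].
\]
Integrate against $f$ and expand $u-K*f$ to second order. This gives \eqref{exp} with a polynomial $P$ of degree at most two in place of $Q_u$. The second integral in \eqref{exp} has mean $O(r^2a(r))$ on $\partial\B_r$, so $|u-P|$ has mean $O(r^2A(r))$. Since $u>0$ has mean $O(r^2)$, the polynomial $P$ is homogeneous of degree two and nonnegative.
\end{proof}

We also need the Harnack inequality \cite[Theorem 1.5]{JX}. Suppose that $0<v\in C(\B_{3\rho})$ solves $v=K*(v^p\mathbf 1_{\B_{3\rho}})+h$ in $\B_{3\rho}$. Suppose also that $0<h\in C^1(\B_{3\rho})$ and that $\rho^{s/2}h$ and $\rho|\nabla\log h|$ are bounded by $M$ on $\B_{5\rho/2}$. Then
\begin{equation}\label{har}
\sup_{\B_\rho}v\cdot\inf_{\B_{2\rho}}v\le C(n,m,M)\rho^{-s}.
\end{equation}

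\begin{proof}[Proof of Theorem~\ref{T1}]
Let $|e|=1$ and $Q_u(e)>0$. Choose $\rho<1/8$ with $Q_u>0$ on $\overline{\B_{4\rho}(e)}$. Put $w_r=r^{-2}u(r\,\cdot)$, $t=r^{s/2+2}$ and $v_r=tw_r$. Then $v_r$ solves the equation in $\B_{4\rho}(e)$, and
\[
\int_{\B_{4\rho}(e)}v_r^p\le Cta(r).
\]
The polyharmonic function $t^{-1}\bigl(v_r-K*(v_r^p\mathbf 1_{\B_{4\rho}(e)})\bigr)$ therefore tends to $Q_u$ in $L^1(\B_{4\rho}(e))$, hence in $C^1(\overline{\B_{3\rho}(e)})$. It follows that $h=v_r-K*(v_r^p\mathbf 1_{\B_{3\rho}(e)})$ is positive in $\B_{3\rho}(e)$ and that $h/t\to Q_u$ in $C^1(\B_{5\rho/2}(e))$. By \eqref{har}, $v_r\le C/t$ on $\B_\rho(e)$. Thus
\[
\int_{\B_\rho(e)}v_r^{p+1}\le Ca(r)\to0 .
\]

We claim that $(\rho-|x-e|)^{s/2}v_r$ is bounded on $\B_\rho(e)$, uniformly in $r$. Otherwise, rescaling at its maximum point gives solutions in $\B_1$ that are bounded by $2^{s/2}$, equal $1$ at the origin, and tend to $0$ in $L^{p+1}$. This contradicts interior estimates.

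So $|\Delta^mw_r|\le Cw_r$ on $\B_{\rho/2}(e)$, and $w_r$ is bounded in $L^1$. Interior estimates bound $w_r$ on $\B_{\rho/4}(e)$. Then $\Delta^mw_r\to0$ uniformly there, and $w_r\to Q_u$ in $C^{2m-1}$ near $e$.

If $\ker Q_u=\{0\}$, this shows that $u$ is bounded near $0$, and the singularity is removable by elliptic regularity. Hence $\ker Q_u\ne\{0\}$. Averaging $w_r$ over small spherical caps centered in the kernel gives $\min_{|x|=r}u=o(r^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\pi$ be the orthogonal projection onto $\ker Q_u$. For $\rho\le1/2$ put
\[
T_\rho=\{x:\ 1\le|\pi x|\le\tfrac32,\ |x-\pi x|\le\rho\}.
\]
A ball of radius $t$ contains at most the fraction $C\min\{t^d,t^n\rho^{d-n}\}$ of $T_\rho$. So the mean of $K(\cdot-y)$ over $T_\rho$ is at most $C\Theta(\rho)$, where $\Theta=\rho^{d-s}$, $\log\frac1\rho$ or $1$ according as $d<s$, $d=s$ or $d>s$.

The mean of $q_y$ over $T_\rho$ is a fixed positive multiple of $\frac{s+2}d\frac{|\pi y|^2}{|y|^2}-1$, plus $O(\rho^2)$. Since $d<s+2$, it is at least some $c_0>0$ when $\rho$ is small and $y$ lies in a narrow cone around the kernel. Outside this cone $u\le C|y|^2$ by Theorem~\ref{T1}, so these $y$ contribute only $O(r)$ to $A(r)$. Averaging \eqref{exp} over $rT_\rho$ now gives
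\begin{equation}\label{tube}
0\le r^{-2}\inf_{rT_\rho}u\le C\rho^2-c_0A(r)+C\Theta(\rho)a(r).
\end{equation}

Put $t=\log\frac1r$, so that $a=-dA/dt$, and take $\rho^2=c_0A/(2C)$. In the three cases we obtain
\[
-\frac{dA}{dt}\ \ge\ cA^{1+\frac{s-d}2},\qquad \frac{cA}{\log(1/A)},\qquad cA .
\]
Integration gives $A\le C\omega$, which is the first assertion.

If $d\ge s$, use \eqref{tube} with $\rho^2=A$ and $a\le A$, and decrease $c$. If $d<s$, every interval $[T,2T]$ with $T$ large contains a $t$ at which $a\le CT^{-1-2/(s-d)}$. Use \eqref{tube} there with $\rho^2=T^{-2/(s-d)}$. In both cases the second assertion follows.
\end{proof}

\section{The ansatz and its properties}\label{S3}
\subsection{The periodic ladder}
Write $x_\perp=(x_2,\dots,x_n)$ and $\psi(z,y)=(z^2+y^2)^{-s/2}$. Place a mass $\mu$ at each point $(jh,\pm w,0)$, $j\in\Z$. We call the two points with the same $j$ a \emph{rung}, and put $\ell=2w/h$. The potential of the other masses at a vertex is $\mu h^{-s}\ee(\ell)$. Here
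\[
\ee(\ell)=2\zeta(s)+\sum_{j\in\Z}\psi(j,\ell),\qquad\text{and we set}\quad \bb=-\ee'/\ell,\quad \nn=(1-s)\ee-\ell\ee'.
\]
As a function of $s$, $\ee$ has a simple pole at $s=1$ with residue $4$. Hence $\bb$, $\nn$ and differences of such potentials extend analytically to $s=1$, and this is their meaning there. The \emph{regular part} of a potential at a vertex is obtained by deleting the pole at that vertex.

\begin{lemma}\label{ladder}
Let $s\ge1$ be an integer.
\begin{enumerate}
\item[(a)] $\nn'<0$, and $\nn$ has a zero $\ell_*\in(0,1)$. Put $w_*=\ell_*/2$ and $b_*=\bb(\ell_*)$.
\item[(b)] Let $Q=x_2^2+N(x_3^2+\dots+x_n^2)$ with $N\ge1$ large. Then
\[
V_*(x)=b_*(Q(x)-w_*^2)+\sum_{j,\pm}K\bigl(x-(j,\pm w_*,0)\bigr)-\ee(\ell_*)\ge c>0 .
\]
Its regular parts vanish at the vertices, together with their gradients.
\item[(c)] Perturb the mass, abscissa and half-width of rung $j$ in $V_*$ by $(\alpha,\xi,\omega)e^{ij\theta}$, where $\theta\notin2\pi\Z$. If the first variations of the values and gradients of the regular parts at the moving vertices vanish, then $\alpha=\xi=\omega=0$.
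\end{enumerate}
\end{lemma}
The proof is in the appendix. We fix $N$ from now on.

\subsection{Slowly varying ladders}
We choose a small $\delta>0$ and then a small $\eta_0>0$. In this section constants depend only on $m$ and $n$, and $o(1)$ tends to $0$ with $\eta_0$, uniformly in all other data. Write $\D y_k=y_{k+1}-y_k$, and put
\[
\sigma_*(\eta)=\tfrac{s+3}4\ee(\ell_*)\quad\text{if }s\ge2,\qquad \sigma_*(\eta)=2\log(\eta^{-1}\log\eta^{-1})\quad\text{if }s=1.
\]
A sequence $v=(v_k^1,v_k^2,v_k^3)_{k\in\Z}$ of size $O(\delta)$ determines a ladder by
\begin{gather*}
\ell_k=\ell_*e^{v_k^1},\qquad b_k=b_*e^{v_k^2},\qquad \sigma_k=\sigma_*(\eta_k)e^{v_k^3},\qquad \kappa_k=(\eta_kb_k/\sigma_k)^{1/2},\\
h_k=\kappa_kz_k,\qquad z_{k+1}=z_k-h_k,\qquad w_k=\ell_kh_k/2,\qquad \mu_k=h_k^{s+2}/b_k .
\end{gather*}
It remains to specify $\eta_k$ and $z_0$. Let
\[
x_k=(z_k,w_k,0),\qquad K_k=\sum_{\pm,\pm}K\bigl(\cdot-(\pm z_k,\pm w_k,0)\bigr),\qquad q_k=J_2K_k-K_k(0).
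\]
The form $q_k$ is diagonal. We set $\eta_k=\eta_0$ for $k\le0$, and
\begin{equation}\label{rec}
\eta_k-\eta_{k+1}=\mu_kq_k(e_1)=2s(s+1)b_k^{-1}\kappa_k^{s+2}(1+O(\kappa_k^2)),\qquad k\ge0 .
\end{equation}
The right-hand side does not depend on $z_k$. Bars denote the quantities for $v=0$, and we take $z_0=1-\bar\kappa_0/2$. Then $x_k\in\B_1$ exactly when $k\ge0$.

By \eqref{rec}, $\eta_k\downarrow0$ and $\D\log\eta_k=o(\kappa_k)$. Hence $\sum_{k\ge0}\kappa_k=\infty$, $z_k\to0$, $\D(1/\bar\kappa_k)=o(1)$, and $\eta_k=\sum_{j\ge k}\mu_jq_j(e_1)$ for $k\ge0$. We also have
\[
\kappa_k=\bar\kappa_k(1+O(\delta)+o(1)).
\]
To see this, let $\Phi(\eta)=\int_\eta^{\eta_0}(\sigma_*(t)/t)^{1+s/2}dt$. By \eqref{rec}, $\Phi(\eta_k)/\Phi(\bar\eta_k)=1+O(\delta)+o(1)$ for $k\ge1$, and $-\eta\Phi'\ge c\Phi$.

Write $\kappa(r)=\kappa_k$ and $\eta(r)=\eta_k$ for $z_{k+1}<r\le z_k$. Then $\D\eta_k/\D\log(1/z_k)\asymp-(\eta_k/\sigma_*)^{(s+1)/2}$ for $k\ge0$. So as $r\to0$,
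\begin{equation}\label{rate}
\kappa(r)^2\asymp(\log\tfrac1r)^{-\frac2{s-1}}\quad(s\ge2),\qquad \log\frac1{\kappa(r)}\asymp\sqrt{\log\tfrac1r}\quad(s=1).
\end{equation}

Put $\dot v_k=\D v_k/\bar\kappa_k$. We only consider sequences with $|v_k|+|\dot v_k|=O(\delta)$. For these, the increments $\gamma_k=\D(\log\mu_k,\log h_k,\log w_k)$ satisfy
\begin{equation}\label{inc}
\gamma_k/\kappa_k=B\dot v_k-\gamma_*+O(\delta^2)+o(1),\qquad\gamma_*=(s+2,1,1),
\end{equation}
where $B^{-1}\gamma=(\gamma^3-\gamma^2,\ (s+2)\gamma^2-\gamma^1,\ s\gamma^2-\gamma^1)$. In particular, $\kappa(r)$ varies more slowly than a small power of $r$.

The ansatz and its regular parts are
\[
V=Q+\sum_{j\in\Z}\mu_j(I-J_2)K_j,\qquad W_k=V-\mu_kK(\cdot-x_k).
\]
Put $V^{(k)}=V+\sum_{k\le j<0}\mu_jq_j$, which equals $V$ for $k\ge0$. Let $J_k=\lfloor1/(4\kappa_k)\rfloor$. In $\B_{z_k/10}(x_k)$ we have
\begin{equation}\label{dec}
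V^{(k)}=Q-\!\!\sum_{j\ge\max\{k,0\}}\!\!\mu_jq_j+\!\!\sum_{|j-k|\le J_k,\ \pm}\!\!\mu_jK\bigl(\cdot-(z_j,\pm w_j,0)\bigr)+Y_k,
\qquad|D^aY_k|\le C_a\kappa_k^{s+1}z_k^{2-a},
\end{equation}
with $Y_k$ even in $x_2,\dots,x_n$. Indeed, the dyadic shell of radius $r$ has mass $O(\kappa(r)^{s+1}r^{s+2})$. A unit mass contributes $O(z_k^4r^{-s-4})$ to $Y_k$ if $r\gg z_k$, by evenness, and $O(r^{-s})$ if $r\ll z_k$. The same count gives
\begin{equation}\label{cone}
|V-Q|\le C\eta(|x|)|x|^2\qquad\text{if }|x|\le1\text{ and }|x_\perp|\ge|x_1|/20 .
\end{equation}

\subsection{The balance equations}
Define
\begin{gather*}
P_k=W_k(x_k),\qquad F_k=-\partial_1W_k(x_k),\qquad G_k=\partial_2W_k(x_k)/w_k,\\
E_k=\D P_k-\tfrac12h_k(F_k+F_{k+1})-\tfrac12\D w_k\,(w_kG_k+w_{k+1}G_{k+1}),\\
\cG_k=\frac1{\kappa_k}\Bigl(\frac{h_k^{s+1}}{\mu_k}F_k,\ \frac{h_k^s}{\mu_k}E_k,\ \D G_k-\kappa_kG_k\Bigr).
\end{gather*}
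For $k<0$, we compute $\cG_k$ with $V^{(k)}$ in place of $V$. The quantity $E_k$ is the error of the trapezoidal rule on the segment $[x_k,x_{k+1}]$, so quadratic polynomials do not contribute to it. Diagonal quadratic forms do not contribute to $\D G_k$ either.

\begin{proposition}\label{red}
There is a matrix $\mathcal A$ with eigenvalues $1,2,s+4$ and the following property. For $\|\mathbf a\|_\infty\le\delta$, let $v$ be the bounded solution of $\dot v-\mathcal Av=\mathbf a$, and let $\cG$ be computed from its ladder. There is a map $\mathcal N(\mathbf a,\mathbf p)$, defined for $\|\mathbf a\|_\infty\le\delta$ and $\|\mathbf p\|_\infty\le\delta^2$ and continuous for termwise convergence, such that $\|\mathcal N\|_\infty\le\delta$ and
\[
\mathcal N(\mathbf a,\mathbf p)=\mathbf a\quad\Longrightarrow\quad\cG+\mathbf p=0 .
\]
\end{proposition}
The bounded solution is $v_k=-\sum_{j\ge k}\bar\kappa_j\prod_{i=k}^j(I+\bar\kappa_i\mathcal A)^{-1}\mathbf a_j$. It satisfies $|v_k|+|\dot v_k|\le C\delta$, because the eigenvalues are positive and distinct.

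\begin{proof}
\emph{Step 1: expansion.} Use $h_k$ and $\mu_k$ as units of length and mass. The contributions of rung $k+j$ to $F_k$, $E_k$, $\D G_k$ and $\D F_k$ are $O(|j|^{-s-\nu})$, with $\nu=1,3,2,2$ respectively. For $G$ this uses evenness in $x_2$.

For $|j|\le J_k$, each contribution is a smooth function of $v_k$ and of the $\gamma_{k+i}$ with $|i|\le|j|+1$. These increments change the mass, distance and width of the rung by a relative amount $O(\kappa_k|j|)$. By Taylor's formula, the contribution equals its value for a periodic ladder, plus a linear form in the $\gamma_{k+i}$ with coefficients $O(|j|^{-s-\nu})$, plus $O(\kappa_k^2|j|^{2-s-\nu})$.

All four quantities vanish for periodic ladders. The function $Y_k$ in \eqref{dec} and the tails $|j|>J_k$ contribute $O(\kappa_k^{s+\nu-1})$. After summing over $j$ and dividing by $\kappa_k$, all errors are $o(1)$ if $s+\nu\ge3$. The same holds for the error made in replacing $\gamma_{k+i}/\kappa_k$ by $\gamma_{k+i}/\kappa_{k+i}$. Adding the quadratic terms of \eqref{dec}, we get
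\begin{equation}\label{G}
\cG_k=\sum_iM_i(v_k)\frac{\gamma_{k+i}}{\kappa_{k+i}}+\bigl(2\sigma_k,\,0,\,-\gs(v_k)\bigr)+o(1),\qquad \gs(v_k)=2-\frac{2\bb(\ell_k)}{b_k}.
\end{equation}
The rows $M_i^1,M_i^2,M_i^3$ and their derivatives in $v$ are $O(|i|^{1-s-\nu})$. The only exception to \eqref{G} is the first row when $s=1$. There the formula holds with the sum restricted to $|i|\le J_k$ and with error $O(1)$.

\emph{Step 2: frequency zero.} Let $\hat M(\theta)=\sum_iM_ie^{\sqrt{-1}\,i\theta}$. For constant increments $\gamma$, rung $j$ has, to first order, mass $1+\gamma^1j$, abscissa $j+\gamma^2j(j-1)/2$ in the direction $-e_1$, and half-width $w(1+\gamma^3j)$. Put
\[
\partial_\gamma=\gamma^1\mu\partial_\mu+\gamma^2h\partial_h+\gamma^3w\partial_w,\qquad I=h^{-s}\ee(2w/h),\qquad\phi(z,\ell)=\psi(z,0)+\psi(z,\ell).
\]
At $\mu=h=1$,
\[
\hat M^1(0)\gamma=-\sum_{j\ne0}\bigl(\gamma^1j\phi_z+\tfrac12\gamma^2j^2\phi_{zz}+\tfrac12\gamma^3j\ell\phi_{z\ell}\bigr)(j,\ell)=\partial_\gamma\bigl(-\tfrac12\mu^2I_h\bigr).
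\]
The masses contribute $\partial_\gamma(\mu I)$ to $\D P$ and $\frac12\mu I_w$ to $\partial_2W$. Inserting these expressions in $E$ gives $\partial_\gamma[\frac12\mu^2(I+hI_h)]$. Thus
\[
\hat M(0)\gamma=\partial_\gamma\Bigl(\tfrac12\mu^2h^{-s-1}(\ee-\nn),\ \tfrac12\mu^2h^{-s}\nn,\ \gs\Bigr).
\]
The computation converges absolutely for real $s>2$. By analyticity it extends to $s>1$ in the first row and to $s\ge1$ in the others.

Consider the differential system
\[
\hat M(0;v)(B\dot v-\gamma_*)+(2\sigma,0,-\gs)=0 .
\]
When $s=1$, replace its first equation by $-\dot v^3-2+2e^{v^3}=0$. By the choice of $\ell_*$, $b_*$ and $\sigma_*$, $v=0$ is a solution. To first order, the last two equations read $\dot\nn=(s+4)\nn$ and $\dot\gs=\gs$. Since $\nn'\ne0$, we may use $(\nn,\gs)$ as coordinates in place of $(v^1,v^2)$. For $s\ge2$ and $v^1=v^2=0$, the first equation is
\[
-\tfrac{s+3}2\ee(\ell_*)(1+\tfrac12\dot v^3)+2\sigma_*e^{v^3}=0 .
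\]
For every $s$ it therefore linearizes to $\dot v^3=2v^3$. So the coefficient matrix of $\dot v$ is invertible, and the linearized system is $\dot v=\mathcal Av$ with eigenvalues $s+4$, $1$ and $2$.

\emph{Step 3: other frequencies.} Let $v=0$ and $\theta\notin2\pi\Z$. The increments of the perturbations in Lemma~\ref{ladder}(c) run through all sequences $\gamma e^{ij\theta}$. After summation by parts, $\hat M(\theta)\gamma$ is the corresponding first variation of $(F,E,\D G)$. Suppose that it vanishes. Since $e^{i\theta}\ne1$, the variations of $F$ and $G$ vanish, and then so does that of $P$. By Lemma~\ref{ladder}(c), $\gamma=0$. Hence $\hat M(\theta)$ is invertible.

\emph{Step 4: conclusion for $s\ge2$.} Put $\mathcal M_i=M_i(0)B$, and write $(\mathcal M*y)_k=\sum_i\mathcal M_iy_{k+i}$. Since $\mathcal M\in\ell^1$ and $\D v=o(1)$, we have $\mathcal M*\mathcal Av=\hat{\mathcal M}(0)\mathcal Av+o(1)$. So \eqref{inc}, \eqref{G} and Step 2 give
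\begin{equation}\label{lin}
\cG+\mathbf p=\mathcal M*\mathbf a+O(\delta^2)+o(1).
\end{equation}
By Steps 2 and 3 and Wiener's lemma, $\mathcal M$ has a convolution inverse in $\ell^1$. Take $\mathcal N=\mathbf a-\mathcal M^{-1}*(\cG+\mathbf p)$. Its norm is at most $C\delta^2+o(1)\le\delta$. It is continuous because all the series involved converge uniformly in $\mathbf a$.

\emph{Step 5: the case $s=1$.} Only the first equation needs to be changed. For $\kappa\ge0$, let $\Lambda^\kappa_0=4$ and $\Lambda_i^\kappa=2e^{-\kappa|i|}/|i|$ for $i\ne0$. In the first row, the coefficient of $\gamma^1_{k+i}$ is $\sum_{j>|i|}2j^{-2}$ and that of $\gamma^2_{k+i}$ is $-4\sum_{j>|i|}(j-|i|)j^{-3}$, up to $O(i^{-2})$. The coefficient of $\gamma^3_{k+i}$ is $O(i^{-2})$. Thus
\[
M_i^1=\Lambda_i^0\,(1,-1,0)+M_i',\qquad M_i'=O(i^{-2}),
\]
and the derivatives of $M_i'$ in $v$ satisfy the same bound. Put
\[
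(\Lambda y)_k=(\Lambda^{\bar\kappa_k}*y)_k,\qquad \varrho=(\gamma^1-\gamma^2)/\kappa+2e^{v^3}.
\]
Since $\sum_i\Lambda_i^{\bar\kappa_k}=\sigma_*(\eta_k)+O(1)$, Step 1 gives
\[
\cG_k^1=(\Lambda\varrho)_k+\sum_iM_i'(v_k)\frac{\gamma_{k+i}}{\kappa_{k+i}}+S_k,\qquad S_k=O(1).
\]
Moreover $\D S=o(1)$. Indeed, Step 1 applied to $\D F$, for which $s+\nu=3$, gives
\[
\D\cG_k^1=\sum_i(M^1_{i-1}-M^1_i)\gamma_{k+i}/\kappa_{k+i}+o(1).
\]
The first two terms in the formula for $\cG^1_k$ have the same difference up to $o(1)$, because $\D\Lambda^\kappa\to\D\Lambda^0$ in $\ell^1$ and $\D v=o(1)$.

We next invert $\Lambda$. The symbol of $\Lambda^\kappa$ is $4-4\log|1-e^{-\kappa+i\theta}|$, and its reciprocal is
\[
\int_0^\infty e^{-4t}|1-e^{-\kappa+i\theta}|^{4t}\,dt .
\]
The Taylor coefficients of $(1-z)^{2t}$ have absolute sum at most $2^{2t+1}$. By dominated convergence, the inverse kernels $\Gamma^\kappa$ converge in $\ell^1$, as $\kappa\to0$, to a kernel $\Gamma^0$ with sum zero. The resolvent identity gives $\|\Gamma^{\kappa'}-\Gamma^\kappa\|_1\le C\min\{1,|\log(\kappa'/\kappa)|\}$. For $\kappa=\bar\kappa_k$ and $\kappa'=\bar\kappa_{k+i}$, this is at most $o(1)\bar\kappa_k|i|$.

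So the operator $(\Gamma y)_k=(\Gamma^{\bar\kappa_k}*y)_k$ satisfies $\Lambda\Gamma=I+o(1)$ on $\ell^\infty$. Then $\mathcal R=\Gamma(\Lambda\Gamma)^{-1}$ is a right inverse of $\Lambda$, and it differs from convolution with $\Gamma^0$ by $o(1)$ in norm. Replace $\cG^1+\mathbf p^1$ by
\[
\varrho+\mathcal R(\cG^1+\mathbf p^1-\Lambda\varrho).
\]
If this expression vanishes, applying $\Lambda$ gives $\cG^1+\mathbf p^1=0$.

Convolution with $\Gamma^0$ sends bounded sequences with differences $o(1)$ to $o(1)$. Also $\varrho=(1,-1,0)B\mathbf a+O(\delta^2)+o(1)$. Hence the modified system satisfies \eqref{lin}, with $M^1$ replaced by the summable kernel $(1,-1,0)\mathbf 1_{\{i=0\}}+\Gamma^0*M'$. The symbol of this row is $\hat M^1(\theta)/\hat\Lambda^0(\theta)$ for $\theta\ne0$ and $(1,-1,0)$ for $\theta=0$. By Steps 2 and 3 the full symbol is invertible, and we conclude as in Step 4.
\end{proof}

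\subsection{Estimates for the ansatz}
\begin{lemma}\label{pos}
Suppose that $|P_k|+h_k|\nabla W_k(x_k)|\le\delta h_k^2$ for all $k\ge0$. Then, for $0<|x|=r\le1/2$,
\[
V(x)\ge c\,\kappa(r)^2r^2,\qquad V(re_1)\le C\kappa(r)^2r^2 .
\]
Moreover $|W_k|\le Ch_k^2$ in $\B_{\ell_*h_k/4}(x_k)$ for $k\ge0$.
\end{lemma}
\begin{proof}
Let $\delta,\eta_0\to0$. By \eqref{dec}, the Hessian of the regular part of $b_kh_k^{-2}V(z_ke_1+h_ky)$ converges to that of $V_*$, locally uniformly away from the other poles and uniformly in $k$. The values and gradients at the vertex tend to $0$ by hypothesis. So the functions themselves converge. This proves the upper bounds. By Lemma~\ref{ladder}(b) it also gives $V\ge ch_k^2$ for $z_{k+1}\le x_1\le z_k$ and $|x_\perp|\le Lh_k$, for any fixed $L$.

In the same slab, for $2h_k\le|x_\perp|\le x_1/20$, formula \eqref{dec} gives
\[
|\nabla_\perp(V-Q)|\le C\bigl(h_k^2/|x_\perp|+\eta_0|x_\perp|\bigr).
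\]
Integrating from $|x_\perp|=2h_k$, we get $V\ge Q-Ch_k^2\log(|x_\perp|/h_k)-C\eta_0|x_\perp|^2$. This is at least $Q/2$ for $|x_\perp|\ge Lh_k$, if $L$ is a large constant. The remaining region is covered by \eqref{cone} and symmetry.
\end{proof}

\section{The constrained problem}\label{S4}
Fix $\delta$ and $\eta_0$. From now on constants may depend on them, but not on $k$ or on a new small parameter $\eps$. Since $\kappa(r)$ varies slowly,
\begin{equation}\label{slow}
z_k\le C\kappa_k^3\qquad(k\ge0).
\end{equation}

\subsection{The linear constrained problem}
Let $U=A_0(1+|y|^2)^{-s/2}$ be the bubble with $U=K*U^p$, so that $\int U^p=A_0$. Put
\[
Z_0=y\cdot\nabla U+\tfrac s2U,\qquad Z_1=\partial_1U,\qquad Z_2=\partial_2U .
\]
Fix a smooth radial function $0\le\chi\le1$ that equals $1$ on $\B_1$ and is supported in $\B_2$. Let $X$ be the space of continuous functions that are even in $y_3,\dots,y_n$ and have finite norm $\|g\|=\sup(1+|y|)^{n+2}|g|$. Then $|K*g|\le C\|g\|U$ and $|\nabla K*g|\le C\|g\|$.

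\begin{lemma}\label{inner}
There is a bounded linear map $\mathcal E\mapsto(g,c)$ from $X$ to $X\times\R^3$ such that
\[
g-pU^{p-1}K*g=\mathcal E+\sum_{i=0}^2c_i\chi Z_i .
\]
\end{lemma}
\begin{proof}
The map $g\mapsto U^{p-1}K*g$ is compact on $X$, since its images decay like $|y|^{-n-2m}$ and $m\ge2$. So the operator on the left has index zero.

By \cite{BWW}, the finite-energy solutions of the equation linearized at $U$ are spanned by $Z_0,\partial_1U,\dots,\partial_nU$. The kernel in $X$ is therefore spanned by $U^{p-1}Z_i$, $i=0,1,2$. The range is orthogonal to these three $Z_i$, so it equals their annihilator. Finally, the matrix $\int\chi Z_iZ_j$ is diagonal and positive.
\end{proof}

\subsection{The nonlinear constrained problem}
For $k\ge0$, put $D_k^t=\B_{t\varsigma h_k}(x_k)$ and $\chi_k=\chi((x-x_k)/(\varsigma h_k))$. Here $\varsigma>0$ is small and depends only on $m$ and $n$. The balls $D_k^4$ and their reflections are then disjoint and contained in $\B_1$. A superscript $\sharp$ denotes the sum over the four reflections $(\pm x_1,\pm x_2)$. Define $\lambda_k$ by $A_0\lambda_k^{s/2}=\eps\mu_k$, so that
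\[
\lambda_k/h_k\le C\eps^{2/s}h_k .
\]

The unknowns are $\mathbf a$, a sequence $(\tilde g_k)_{k\ge0}$ in $X$, and a function $f\in C(\overline{\B_1})$ that is even in each variable. They are subject to
\begin{equation}\label{set}
\|\mathbf a\|_\infty\le\delta,\qquad\|\tilde g_k\|\le1,\qquad|f|\le\eps^{1+1/s}|x|^{2p}.
\end{equation}
The sequence $\mathbf a$ determines a ladder by Proposition~\ref{red}. Put $g_k=\eps^{1/s}z_k\tilde g_k$ and
\begin{gather*}
f_k(x)=\mathbf 1_{D_k^2}(x)\,\lambda_k^{s/2-n}(U^p+g_k)\Bigl(\frac{x-x_k}{\lambda_k}\Bigr),\\
u=\eps Q+\eps\sum_{j<0}\mu_j(I-J_2)K_j+(I-J_2)K*\Bigl(f+\sum_{k\ge0}f_k^\sharp\Bigr),\qquad T_k=u-K*f_k .
\end{gather*}
In the last term of $u$, $J_2$ acts on the kernel. It is well defined because $\sum_{k\ge0}\mu_kz_k^{-s-2}<\infty$.

\begin{lemma}\label{cmp}
In $\B_1\setminus\{0\}$, outside the balls $D_k^3$ and their reflections,
\[
|u/\eps-V|\le C\eps^{1/s}|x|^3 .
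\]
In $D_k^3$,
\[
|T_k/\eps-W_k|+h_k|\nabla(T_k/\eps-W_k)|\le C\eps^{1/s}z_k^3 .
\]
\end{lemma}
\begin{proof}
Since $U^p+g_k$ has a bounded first moment, every $\varphi\in C^1$ satisfies
\begin{equation}\label{test}
\Bigl|\int f_k\varphi-\eps\mu_k\varphi(x_k)\Bigr|\le C\eps^{1+1/s}z_k\mu_k\sup_{D_k^2}\bigl(|\varphi|+h_k|\nabla\varphi|\bigr).
\end{equation}
Apply this with $\varphi(y)=(I-J_2)[K(\cdot-y)](x)$ and with its gradient in $x$. For $T_k$, omit the singular term belonging to $f_k$.

The kernel is $O(|x|^3z_j^{-s-3})$ for $z_j\ge2|x|$ and $O(|x|^2z_j^{-s-2})$ for $z_j\le|x|/2$. In both ranges, the sum weighted by $z_j\mu_j$ is $O(|x|^3)$. The remaining rungs contribute $O(|x|^3\kappa^2\log\frac1\kappa)$, where $\kappa=\kappa(|x|)$. A derivative costs at most a factor $h_k^{-1}$. The same splitting shows that $(I-J_2)K*f$ is $O(\eps^{1+1/s}|x|^3)$, with gradient $O(\eps^{1+1/s}|x|^2)$.
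\end{proof}

By \eqref{dec}, $h_k^a|D^aW_k|\le Ch_k^2\log(1/\kappa_k)$ in $D_k^3$ for $a\le2$. With \eqref{slow} and Lemma~\ref{cmp}, this gives
\begin{equation}\label{Tk}
|T_k|+h_k|\nabla T_k|\le C\eps h_k^2\log(1/\kappa_k)\quad\text{in }D_k^3 .
\end{equation}
It also follows that $|u|\le C\eps|x|^2$ outside the balls $D_k^1$ and their reflections. We now define new values of the three unknowns.

\emph{The outer source.} The new $f$ is $(1-\sum_k\chi_k^\sharp)u_+^p$. It is bounded by $C\eps^p|x|^{2p}$, and $p>1+1/s$.

\emph{The bubbles.} In the variable $y=(x-x_k)/\lambda_k$, put
\[
\mathcal E_k=\chi_k\bigl(U+K*g_k+\lambda_k^{s/2}T_k\bigr)_+^p-U^p-pU^{p-1}K*g_k .
\]
The function $\chi_k$ equals $1$ for $|y|\le\varsigma h_k/\lambda_k$ and vanishes beyond twice that radius. On its support, $\lambda_k^{s/2}|T_k|\le C(\lambda_k/h_k)^s\log(1/\kappa_k)$. Using $|(a+b)_+^p-a^p|\le C(a^{p-1}|b|+|b|^p)$ for $a>0$, we obtain
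\[
\|\mathcal E_k\|\le C\Bigl(\|g_k\|^2+(\lambda_k/h_k)^{\min\{s,2m-2\}}\log^p\tfrac1{\kappa_k}\Bigr)\le C\eps^{2/s}z_k .
\]
Lemma~\ref{inner} applied to $\mathcal E_k$ gives a new $g_k$ and multipliers $c_{k,i}$. The new $\tilde g_k=g_k/(\eps^{1/s}z_k)$ has norm at most $C\eps^{1/s}$.

\emph{The ladder.} Let $\mathcal Y=(x-x_k)\cdot\nabla+\frac s2$. Define the Pohozaev quantities
\begin{align*}
\tilde P_k&=\frac2{s\eps^2\mu_k}\Bigl[\int f_k\,\mathcal YT_k+\frac1{p+1}\int u_+^{p+1}(x-x_k)\cdot\nabla\chi_k\Bigr],\\
\tilde P_{k,i}&=\frac1{\eps^2\mu_k}\Bigl[\int f_k\,\partial_iT_k+\frac1{p+1}\int u_+^{p+1}\partial_i\chi_k\Bigr],\qquad i=1,2 .
\end{align*}
Apply Lemma~\ref{cmp}, and \eqref{test} with $\varphi=\mathcal YW_k$ and $\varphi=\partial_iW_k$. On the support of $\nabla\chi_k$, use $|u|\le C\eps h_k^2\log(1/\kappa_k)$. This gives
\begin{equation}\label{poh}
|\tilde P_k-P_k|+h_k|\tilde P_{k,i}-\partial_iW_k(x_k)|\le C\eps^{1/s}z_k^3 .
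\end{equation}
For $k\ge0$, let $\mathbf p_k$ be the change in $\cG_k$ when $P,F,G$ are replaced by
\[
\tilde P_k,\qquad \tilde F_k=-\tilde P_{k,1},\qquad\tilde G_k=\tilde P_{k,2}/w_k .
\]
For $k<0$, put $\mathbf p_k=0$. By \eqref{poh} and \eqref{slow}, $|\mathbf p_k|\le C\eps^{1/s}z_k\kappa_k^{-3}\le\delta^2$ for small $\eps$. The new $\mathbf a$ is $\mathcal N(\mathbf a,\mathbf p)$.

\begin{proposition}\label{fix}
For small $\eps$, this map has a fixed point in the set \eqref{set}.
\end{proposition}
\begin{proof}
The set is closed and convex in a countable product of Banach spaces, and we have just shown that it is mapped into itself. The map is continuous in the product topology, since all series converge uniformly on the set.

Each coordinate of the image is relatively compact. This is clear for $\mathbf a_k$. The new functions $f$ are equicontinuous away from $0$ and are bounded by $C|x|^{2p}$. For fixed $k$, the first term of $\mathcal E_k$ is uniformly Lipschitz and supported in a fixed ball, and the last term is a compact operator applied to $g_k$. The Schauder--Tychonoff theorem applies.
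\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{S5}
Take the fixed point of Proposition~\ref{fix}.

\emph{The multipliers vanish.} Proposition~\ref{red} gives $\cG+\mathbf p=0$. Thus, for $k\ge0$,
\[
\tilde F_k=0,\qquad\tilde G_{k+1}=(1+\kappa_k)\tilde G_k .
\]
Since $\tilde G_k$ is bounded and $\sum\kappa_k=\infty$, we get $\tilde G_k=0$. The remaining equation then says $\tilde P_{k+1}=\tilde P_k$. As $\tilde P_k\to0$, all the Pohozaev quantities vanish.

The equation for $g_k$ shows that the rescaled function $U^p+g_k$ is supported in $\overline{D_k^2}$. Therefore
\[
f_k=\chi_ku_+^p+\lambda_k^{s/2-n}\sum_ic_{k,i}(\chi Z_i)\Bigl(\frac{x-x_k}{\lambda_k}\Bigr).
\]
By symmetry and homogeneity of $K$, we have $\int f_k\,\mathcal Y(K*f_k)=\int f_k\,\partial_i(K*f_k)=0$. So we may replace $T_k$ by $u$ in the Pohozaev quantities. The term $\chi_ku_+^p$ then cancels the cutoff integrals, by integration by parts and $n/(p+1)=s/2$. With $\hat u(y)=\lambda_k^{s/2}u(x_k+\lambda_ky)$, what remains is
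\[
\sum_ic_{k,i}\int\chi Z_i\,\bigl(y\cdot\nabla\hat u+\tfrac s2\hat u,\ \partial_1\hat u,\ \partial_2\hat u\bigr)=0 .
\]
By \eqref{Tk} and the bound on $g_k$, $\hat u\to U$ in $C^1(\B_2)$ as $\eps\to0$, uniformly in $k$. The coefficient matrix is therefore invertible, and $c_{k,i}=0$.

It follows that $f+\sum f_k^\sharp=u_+^p$. Quadratic polynomials and the potentials of the exterior masses are polyharmonic in $\B_1$, since $m\ge2$. So $u-K*(u_+^p\mathbf 1_{\B_1})$ is polyharmonic there.

\emph{Positivity.} By \eqref{poh} and \eqref{slow}, Lemma~\ref{pos} applies. Outside the balls $D_k^3$ and their reflections, Lemma~\ref{cmp} and \eqref{slow} then give, for small $\eps$,
\[
u(x)\ge c\eps\kappa(r)^2r^2,\qquad u(re_1)\le C\eps\kappa(r)^2r^2,\qquad0<|x|=r\le\tfrac12 .
\]
In $D_k^3$ we have $|T_k|\le C_0\eps h_k^2$, where $C_0$ depends only on $m$ and $n$. On the other hand,
\[
K*f_k=\lambda_k^{-s/2}(U+K*g_k)\ge\tfrac12\eps\mu_k(4\varsigma h_k)^{-s}\ge2C_0\eps h_k^2
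\]
by the choice of a small $\varsigma$. So the lower bound holds in these balls too. Thus $u$ is a positive solution in $\B_{1/2}\setminus\{0\}$, smooth by elliptic regularity, and
\[
\min_{|x|=r}u\asymp\kappa(r)^2r^2 .
\]
Formula \eqref{rate} turns this into the bounds of the theorem.

\emph{The singularity.} We have $u(x_k)\ge c\lambda_k^{-s/2}\to\infty$, so the singularity is nonremovable. Since $\liminf_{x\to0}u=0$, case (ii) of Theorem~\ref{T1} holds. By \eqref{cone} and Lemma~\ref{cmp}, $Q_u=\eps Q$, whose kernel is $\R e_1$. The convergence in Theorem~\ref{T1} gives $(-\Delta u)(te_n)\to-\eps\Delta Q<0$. A fixed dilation and multiplication by a constant give a solution of \eqref{eq} with the same properties.\qed

\appendix
\section{Geometry of the periodic ladder}
We prove Lemma~\ref{ladder}.

\subsection{The choice of $\ell_*$}
We have
\begin{equation}\label{nf}
\nn(\ell)=\sum_{j\in\Z}\frac{\ell^2-(s-1)j^2}{(j^2+\ell^2)^{s/2+1}}-2(s-1)\zeta(s),
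\end{equation}
with the last term replaced by $-4$ when $s=1$. Hence $\nn'(\ell)=\ell\sum_j\psi_{zz}(j,\ell)$. This is negative by Poisson summation, since $\psi(\cdot,\ell)$ is a positive mixture of Gaussians. As $\nn(0^+)=+\infty$ and $\nn(1)<0$, part (a) follows.

Below, $\ell=\ell_*$, $w=w_*$ and $X=\ell^{-s}$. For $s\ge2$, the negative of the $j$th term in \eqref{nf}, $j\ne0$, lies in $[0,(s-1)|j|^{-s}]$. So
\begin{equation}\label{X}
2(s-1)\zeta(s)\le X\le4(s-1)\zeta(s).
\end{equation}
For $s=2$, $\nn=\pi^2\sinh^{-2}(\pi\ell)-\pi^2/3$. For $s=1$ and $s=3$, the sign of $\nn$ at the endpoints below follows from the terms $|j|\le1$ and the bound by $\zeta(3)$ for the rest. We obtain
\begin{equation}\label{tab}
s=1:\ 0.25<\ell<0.27;\qquad s=2:\ \cosh\pi\ell=2,\ X=5.69\ldots;\qquad s=3:\ 0.5<\ell<0.55 .
\end{equation}

\subsection{Positivity}
The regular parts of $V_*$ and their gradients vanish at the vertices, by the definitions of $\ee$ and $\bb$ and by symmetry.

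By the Jacobi triple product, $\sum_je^{-t(z-j)^2}$ is smallest at $z=1/2$. The same is then true of the potential of each row of masses. The function $H(\tau)=\sum_j((j+\frac12)^2+\tau)^{-s/2}$ is convex. So on the plane of the ladder, with $\tau=x_2^2$,
\[
V_*\ge\Psi(\tau):=b_*(\tau-w^2)+2H(\tau+w^2)-\ee(\ell).
\]
We show that $\Psi>0$ on $[0,\infty)$.

\emph{The case $s=1$.} Here $b_*\ell^2=4$, so $b_*>54>14\zeta(3)=-2H'(0)$, and $\Psi$ is increasing. Since $2H(0)-4\zeta(s)\to8\log2$ as $s\to1$, and $\ee-4\zeta(s)\le X$,
\[
\Psi(0)\ge8\log2-X-1-14\zeta(3)w^2>0.2 .
\]

\emph{The case $s=2$.} Here $H(w^2)=\frac{2\pi}{\sqrt3\,\ell}=8.65\ldots$ and $b_*\ell^2=\ee=\frac{\pi^2}3+H(w^2)=11.94\ldots$. Thus $b_*>67>2\pi^4/3=-2H'(0)$, and $\Psi\ge\Psi(0)=2H(w^2)-\frac54\ee>2$.

\emph{The case $s\ge3$.} Since $\nn=0$,
\[
b_*\ell^2=(s-1)\ee=sX(1+\vartheta),\qquad \vartheta=2\sum_{j\ge1}(1+j^2/\ell^2)^{-s/2-1}\le\frac{2\ell^2}{1+\ell^2}\,\frac{\zeta(s)}X .
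\]
So $\vartheta<0.1$ for $s=3$ and $\vartheta\le1/6$ for $s\ge4$. Put $t=\frac1{s-1}+\frac14-\tau/\ell^2$ and $a=\frac1{4\ell^2}+\frac12+\frac1{s-1}$. Keeping the two largest terms of $H$,
\[
\Psi/X\ge4(a-t)^{-s/2}-s(1+\vartheta)t .
\]
For $0\le t\le a$,
\[
st(a-t)^{s/2}\le2\Bigl(\frac{sa}{s+2}\Bigr)^{s/2+1}\le2\exp\Bigl(\frac s2(a-1)-1\Bigr).
\]
We claim that $\ell^{-2}\le2+6.5/s$. For $s=3$ this follows from \eqref{tab}. For $s\ge4$ it follows from \eqref{X} and the inequality $4(s-1)\zeta(s)\le(2+6.5/s)^{s/2}$. That inequality holds at $s=4$, and at each step the left side grows by a factor at most $4/3$ and the right side by at least $\sqrt2$.

Hence $\frac s2(a-1)-1$ is at most $0.5625$ for $s=3$ and at most $0.48$ for $s\ge4$. Since $1.1e^{0.5625}<2$ and $\frac76e^{0.48}<2$, we get $\Psi>0$.

For $N=1$, $V_*$ is lower semicontinuous, periodic in $x_1$, and tends to $+\infty$ as $|x_\perp|\to\infty$. For small $c$, the set $\{V_*\le c\}$ is therefore compact modulo translations and disjoint from the plane. Increasing $N$ proves (b).

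\subsection{Nondegeneracy}
Let the rungs have masses $\mu_j$, abscissae $z_j$ and half-widths $w_j$. The value of the regular part at vertex $j$, and $\mu_j$ times its gradient, are the partial derivatives of the formal energy
\[
\frac12\sum_{j\ne k}\mu_j\mu_k\sum_\pm\psi(z_j-z_k,w_j\pm w_k)+\sum_j\Bigl(\tfrac12\mu_j^2(2w_j)^{-s}+\mu_j(b_*w_j^2-\mathrm{const})\Bigr).
\]
So it suffices to show that the second variation $\mathcal H_\theta(\alpha,\xi,\omega)$ per rung is positive definite.

For $z\ne0$, the Fourier transform in $y$ and the integral formula for the modified Bessel function give
\[
\psi(z,y)=c_s\int_0^\infty\!\!\int_{-\lambda}^{\lambda}e^{-\lambda|z|}\cos(qy)\,(\lambda^2-q^2)^{s/2-1}\,dq\,d\lambda,\qquad c_s>0 .
\]
The first sum in the energy is thus a positive mixture of the sums $\frac12\sum_{j\ne k}a_ja_ke^{-\lambda|z_j-z_k|}$, where $a_j=\mu_j\cos(qw_j)$. Put
\[
R_\theta=\frac{\sinh\lambda}{\cosh\lambda-\cos\theta},\qquad S_\theta=\frac{\sin\theta}{\cosh\lambda-\cos\theta},
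\]
and let $a'=\alpha\cos qw-\omega q\sin qw$ and $\xi'=\lambda\xi\cos qw$. Up to terms independent of $\theta$ and $\xi$, the second variation of one such sum is
\[
(R_\theta-1)|a'|^2\pm2S_\theta\operatorname{Im}(\overline{a'}\xi')+(R_0-R_\theta)|\xi'|^2 .
\]
Since $S_\theta^2=(R_\theta-R_\pi)(R_0-R_\theta)$, this is at least $(R_\pi-1)|a'|^2$. Therefore
\[
\mathcal H_\theta(\alpha,\xi,\omega)\ge\mathcal H_\pi(\alpha,0,\omega),\qquad\mathcal H_\theta(0,\xi,0)>0\quad(\xi\ne0).
\]

It remains to check the $2\times2$ form $\mathcal H_\pi(\alpha,0,\omega)$. Let $\beta_s=\sum_{j\ge1}(-1)^{j-1}j^{-s}<1$. Its entries satisfy
\begin{align*}
H_{11}&=\sum_j(-1)^j\psi(j,\ell)-2\beta_s\ge X-4\beta_s,\\
|H_{12}|&=\Bigl|\sum_j(-1)^j\psi_y(j,\ell)\Bigr|\le sX/\ell,\\
H_{22}&=2b_*+2\sum_{j\text{ even}}\psi_{yy}(j,\ell)-2s\sum_{j\text{ odd}}|j|^{-s-2}\ge\frac{2s(s+2)X}{\ell^2}-4.3s\ge\frac{s(2s+3)X}{\ell^2}.
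\end{align*}
The first two bounds are alternating series estimates; for the first, note that $j^{-s}-\psi(j,\ell)$ decreases in $j\ge1$. The third uses $b_*=s\sum_j(j^2+\ell^2)^{-s/2-1}$, the bound $\psi_{yy}\ge-s(j^2+\ell^2)^{-s/2-1}$ for $j\ne0$, and $4.3\ell^2\le X$. Thus
\[
H_{11}-\frac{H_{12}^2}{H_{22}}\ge\frac{s+3}{2s+3}X-4\beta_s .
\]
By \eqref{X} and \eqref{tab}, $\frac{s+3}{2s+3}X$ exceeds $4$ for $s\ge2$. For $s=1$ it exceeds $2.96>4\log2=4\beta_1$. This proves (c).\qed

\begin{thebibliography}{9}
\bibitem{BWW} T. Bartsch, T. Weth and M. Willem, \emph{A Sobolev inequality with remainder term and critical equations on domains with topology for the polyharmonic operator}, Calc. Var. Partial Differential Equations 18 (2003), 253--268.
\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.
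\bibitem{CSV} M. Colombo, L. Spolaor and B. Velichkov, \emph{A logarithmic epiperimetric inequality for the obstacle problem}, arXiv:1708.02045.
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, \emph{Phase transitions and reflection positivity. I}, Comm. Math. Phys. 62 (1978), 1--34.
\bibitem{HLP} X. Huang, Y. Li and Y. Pu, \emph{Sharp condition for superharmonicity of positive singular solutions to the critical polyharmonic equation}, arXiv:2611.08984.
\bibitem{JX} T. Jin and J. Xiong, \emph{Asymptotic symmetry and local behavior of solutions of higher order conformally invariant equations with isolated singularities}, arXiv:1901.01678.
\bibitem{WYY} J. Wei, H. Yang and R. Yang, \emph{Failure of superharmonicity near an isolated singularity of the critical biharmonic equation}, arXiv:2611.05998.
\end{thebibliography}
\end{document}
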